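# Weight Bounds for Prim–Dijkstra Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The *Prim–Dijkstra algorithm* is a standard way of building routing trees in chip design. A parameter $\alpha\in(0,1)$ interpolates between Prim's algorithm and Dijkstra's, and every path to the root is within a factor $1/\alpha$ of the shortest. The weight of the tree is less well understood. Whether it is within a constant factor of the minimum spanning tree in the plane is a question that dates from the algorithm's introduction in the 1990s.

We show that it is, in the plane and in every other metric space. We also determine the worst-case ratio over all metric spaces, for every $\alpha$, up to an absolute constant:
$$\Theta\left(\frac{1}{\alpha(1-\alpha)}\log\frac{2}{1-\alpha}\right).$$
The growth as $\alpha\to0$ occurs even in the plane, although $\alpha=0$ gives the minimum spanning tree itself. We note that the algorithm's paths are those of a sophisticated agent with present bias $1/\alpha$, in the model of Kleinberg, Oren and Raghavan.

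## 1 Introduction

Anyone who connects many sites to one source has two competing goals: to use little wire, and to keep every site's connection short. A minimum spanning tree achieves the first and a shortest-path tree the second. The classical algorithms for the two are so similar that it is natural to blend them.

**The Prim–Dijkstra Algorithm.** Let $(X,d)$ be a metric space on $n$ points with a root $r$, and fix $\alpha\in(0,1)$. The algorithm grows a tree $T$ from $r$. Write $\ell(u)$ for the length of the tree path from $u$ to $r$. Each step adds an edge $(u,v)$, with $u$ in the tree and $v$ outside it, that minimizes
$$\alpha\,\ell(u)+d(u,v).$$
Ties are broken arbitrarily. We write $\gamma=1-\alpha$ and $b=1/\alpha$. The *lightness* of $T$ is its weight $w(T)$ divided by the weight $W$ of a minimum spanning tree. Two examples show what can make it large.

> *A circle example.* Place $\Theta(1/\gamma)$ points on a unit circle around $r$, at mutual distances greater than $\gamma$. Each can be attached to $r$ at value $1$, and to another point only at a value above $\alpha+\gamma=1$. The tree is therefore a star, with lightness $\Omega(1/\gamma)$.

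> *A hub example.* Run the algorithm on a weighted graph instead of a metric. A path of very short edges, of total length $b$, leads from $r$ to a hub. Each of $m$ further vertices has an edge of length $2\delta$ to the hub and one of length $1+\delta$ to $r$. All $m$ take the long edge, so $w(T)\ge m$ while $W\le b+2\delta m$.

The second example shows that any bound must use the triangle inequality. In a metric, the first of the $m$ vertices would serve all the others.

**Earlier Work.** The algorithm is due to Alpert, Hu, Huang, Kahng and Karger [2, 3], and it remains in practical use [1]. They proved that $\ell(v)\le b\cdot d(r,v)$, and left open whether the lightness on geometric instances is bounded for fixed $\alpha$. The best bound we know of is $O(\log n)$ in Euclidean space, due to Lenhof, Salowe and Wrege [12]; see also [8]. (This history of the question is given from memory, and we have not seen the manuscript [12]. No proof below depends on it.) Zhu [14] recently returned to another question from this line of work, the complexity of optimal bounded-radius trees.

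Other algorithms are designed to be both shallow and light [4, 9, 11]. In particular, Khuller, Raghavachari and Young [9] obtain stretch $b$ with lightness $1+2/(b-1)$. Their method repairs a minimum spanning tree in a fixed order, and its analysis does not apply to the Prim–Dijkstra rule.

**Sophisticated Agents.** Kleinberg, Oren and Raghavan [10] study an agent who walks through a directed acyclic graph. At each node it minimizes $b$ times the cost of the next edge plus the true cost that its future selves will incur. Comparing each self's choice with one alternative move, they show that the agent pays at most $b$ times the optimum.

Now direct every pair of points of $X$ from the one added later to the one added earlier. The parent of $v$ minimizes $b\cdot d(v,u)+\ell(u)$ over earlier $u$. Thus $T$ consists exactly of the sophisticated agent's paths to $r$, and the cost ratio bound of [10] specializes to the older stretch bound of [2, 3]. The algorithm's greedy rule gives a similar inequality for every portion of a path, and for every point that is still waiting to be added. It says that the agent's paths keep well away from waiting points, and this is what controls the weight.

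**Overview of Results.** Let $\Phi=\gamma^{-1}\log_2(2/\gamma)$. Our main result is that the lightness is $O(\Phi/\alpha)$ in every metric space (Theorem 3.1), with no dependence on $n$ or on a dimension. The implied constant is absolute but very large.

We then show that the bound is tight. For small $\alpha$ the lightness can be $\Omega(1/\alpha)$ in the Euclidean or Manhattan plane (Theorem 4.2). For $\alpha$ near $1$ it can be $\Omega(\Phi)$ in general metrics (Theorem 4.3), a logarithmic factor worse than the guarantee of [9].

Two supporting ideas come from elsewhere. Claim 3.2 is a moat-packing argument in the style of [6]. Claim 3.5 is a weak form of Jones's theorem that a short curve is nearly straight at most places and scales [7]; see [13] for metric spaces, and [5] for a related potential on cluster diameters. We prove the versions we need.

## 2 Behavior of the Algorithm and the Cost Ratio

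Write $u\prec v$ if $u$ is added before $v$. For $v\ne r$, let $p(v)$ be its parent and let $d_v=d(p(v),v)$. The *height* of a vertex is $h(v)=\alpha\ell(v)$. We call $h(u)+d(u,z)$ the *offer* of $u$ to $z$. The *key* of $v$ is the offer it accepts:
$$k(v)=h(p(v))+d_v=h(v)+\gamma d_v .$$
Since each step takes the smallest available offer,
$$k(v)\le h(u)+d(u,z)\qquad\text{whenever } u\prec v\preceq z. \tag{1}$$

### 2.1 A Local Bound on the Cost Ratio

We count each vertex among its own ancestors. The usual cost ratio bound is the case $a=r$, $z=x$ of part (b) below.

**Claim 2.1.** *Let $r\ne x\preceq z$.*

*(a) $d(p(x),z)\ge d_x$.*

*(b) Every ancestor $a$ of $x$ satisfies $\ell(x)-\ell(a)\le b\cdot d(a,z)$, and hence $d(a,z)\ge\frac\alpha2 d(x,z)$.*

**Proof.** Part (a) is (1) with $u=p(x)$ and $v=x$. For (b) we may assume $a\neq x$, and then (1) gives $h(x)\le k(x)\le h(a)+d(a,z)$. This is the first inequality. The second follows from $d(x,z)\le\ell(x)-\ell(a)+d(a,z)\le 2b\cdot d(a,z)$. ∎

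### 2.2 Cascades

A vertex reached by a long edge has height well below its key. It therefore makes unusually good offers, and the algorithm works near it for a while.

Call $\mu$ a *level* of $v\neq r$ if $h(v)\le\mu<k(v)$. The *cascade* $S(v,\mu)$ consists of $v$ and the longest run of vertices added immediately after $v$ whose keys are all at most $\mu$.

**Claim 2.2.** *Let $v\ne r$, let $\mu$ be a level of $v$, and let $S=S(v,\mu)$.*

*(a) Every $y\in S\setminus\{v\}$ has $h(v)+d_y\le k(y)\le\mu$. All heights in $S$ are at most $\mu$.*

*(b) If $z$ is added after all of $S$, then $h(y)+d(y,z)>\mu$ for all $y\in S$.*

*(c) Every $z\succ v$ satisfies $d(v,z)\ge\min(d_z,\gamma d_v)$.*

**Proof.** If $y\in S\setminus\{v\}$ had $p(y)\prec v$, then (1) would give $k(v)\le k(y)\le\mu$, which is false. So $S$ consists of descendants of $v$, and (a) follows. For (b), apply (1) to the first vertex added after $S$, whose key exceeds $\mu$.

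For (c), if $z$ lies in some cascade of $v$, then $h(v)+d_z\le k(z)\le h(v)+d(v,z)$. Otherwise (b) holds for every level of $v$, so $h(v)+d(v,z)\ge k(v)$. ∎

## 3 Bounding the Weight of the Tree

**Theorem 3.1.** *In every finite metric space, $w(T)=O(\Phi/\alpha)\cdot W$.*

Assume $n\ge3$, and fix a Hamiltonian cycle $\Gamma$, the *tour*, of length $\Lambda\le2W$. Let $\Delta\le\Lambda/2$ be the diameter of $X$. A *scale* is a number $2^i$ with $i\in\mathbb Z$. A set is *$\rho$-separated* if its points are at mutual distance at least $\rho$.

The *class* of $v\neq r$ is the scale $L_v$ with $L_v\le d_v<2L_v$. When discussing class $L$ we write $B=\gamma L$. By Claim 2.2(c), each class is $B$-separated.

Separation bounds the weight of each class by $O(\Lambda/\gamma)$, but summing over classes would lose a logarithm. To avoid this, we first charge the tour for cascades that spread into unfinished territory. What remains are *pits*, cascades that fill a hole in finished territory. We then use Claim 2.1 to show that a straight stretch of the tour cannot contain two pits of one class.

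### 3.1 Charging Cascades to the Tour

A level $\mu$ of $v$ is *open* if some tour edge joins $S(v,\mu)$ to a vertex added after all of $S(v,\mu)$. Otherwise it is *closed*.

**Claim 3.2.** *The measure of the set of open levels of $v$, summed over all $v$, is at most $\Lambda$.*

**Proof.** Fix $\mu$. Each cascade at level $\mu$ is a run in which only the first vertex has key above $\mu$, so these cascades are disjoint. A tour edge $(y,z)$ with $y\prec z$ therefore makes $\mu$ open for at most one $v$. By Claim 2.2 it can do so only if $h(y)\le\mu<h(y)+d(y,z)$. Now integrate over $\mu$ and sum over tour edges. ∎

Call $v$ *paid* if all levels in $[h(v)+B/4,\ h(v)+B/2]$ are open. For every other $v\ne r$, fix a closed level $\mu_v$ in this interval and set
$$S_v=S(v,\mu_v),\qquad Z_v=S_v\cup\{y\in X: d(v,y)\le B/4\}.$$

**Claim 3.3.** *Let $v$ be unpaid.*

*(a) $S_v$ contains every $y\succeq v$ with $d(v,y)\le B/4$.*

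*(b) If $z\succ v$ has the same class as $v$, then $d(y,z)\ge B/2$ for all $y\in Z_v$.*

**Proof.** Part (a) follows from Claim 2.2(b). For (b), take any $\mu\in[\mu_v,h(v)+B)$. Since $d_z\ge B$, Claim 2.2(a) shows that $z\notin S(v,\mu)$. So $d(y,z)>\mu-h(y)\ge\mu-h(v)-B/2$ for $y\in S_v$. Let $\mu$ tend to $h(v)+B$. For the other points of $Z_v$, use $d(v,z)\ge B$. ∎

An unpaid $v$ is *loose* if some tour edge of length at least $B/16$ has an endpoint in $Z_v$. Otherwise it is a *pit*.

**Claim 3.4.** $\ w(T)\le 264\Lambda/\gamma+2\sum_{\text{pits }v}L_v$.

**Proof.** By Claim 3.2, the sum of $L_v$ over paid vertices is at most $4\Lambda/\gamma$.

Within a class, the runs $S_v$ are disjoint by Claim 3.3(b), and so are the balls of radius $B/4$. A tour edge of length $e$ thus makes at most four vertices of each class loose, and only in classes with $\gamma L\le16e$. The sum of $L_v$ over loose vertices is therefore at most $128\Lambda/\gamma$. Finally, $d_v<2L_v$. ∎

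### 3.2 Straight Stretches of the Tour

Join each pair of points of $X$ by a segment whose length is their distance, and extend $d$ to the path metric of the resulting space. The tour becomes a closed curve, which we orient. Let $\Gamma(v,R)$ be the set of its points within distance $R$ of $v$.

Let $v^+_\rho$ and $v^-_\rho$ be the first points at distance $\rho$ from $v$ when the tour is followed forward and backward from $v$. For $q\in\Gamma$ with $d(v,q)=\rho$, define the *signed distance*
$$\varphi_v(q)=\begin{cases}\rho&\text{if } d(q,v_\rho^+)\le d(q,v_\rho^-),\\-\rho&\text{otherwise.}\end{cases}$$

Given $\varepsilon\in(0,1)$, we say that $v$ is *straight* at scale $R$ if $r\notin\Gamma(v,R)$ and the following two conditions hold.

- **(S1)** For $x,y\in\Gamma(v,R)$, the quantities $|\varphi_v(x)-\varphi_v(y)|$ and $d(x,y)$ differ by at most $\varepsilon\gamma R$.
- **(S2)** If the tour, followed forward from $v$ to $y$, stays in $\Gamma(v,R)$ and reaches distance $\rho$ from $v$ on the way, then $\varphi_v(y)\ge\rho-\varepsilon\gamma R$. The same holds backward for $-\varphi_v$.

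Otherwise $v$ is *crooked* at scale $R$. The next claim says that crookedness is rare, and the one after it lets us thin out each class. Both are proved in Appendix A.

**Claim 3.5.** *Fix $\lambda\in(0,1]$. For each scale $R\le4\Delta$, let $F_R\subseteq X$ be a $\lambda R$-separated set of vertices that are crooked at scale $R$. Then $\sum_R R|F_R|=O(\Phi\Lambda)$, with a constant depending only on $\varepsilon$ and $\lambda$.*

**Claim 3.6.** *Let $P$ consist of a maximal $(L/100)$-separated set of pits from each class $L$. There is an absolute constant $C_1$ such that*
$$\sum_{\text{pits }v}L_v\le C_1\sum_{v\in P}L_v+C_1\Phi\Lambda .$$

### 3.3 Trapping the Agent Between Two Pits

Fix a power of two $K\ge\max(2,\ 4\cdot3204\,C_1)$, and set $\varepsilon=1/(200K)$. For a pit $v$ of class $L$, let $R_0$ be the scale in $(\alpha L/2,\alpha L]$. We define two stopping scales.

- $R_c(v)$ is the smallest scale $R\ge R_0$ at which $v$ is crooked. It is at most $2\Delta$, because of the condition on the root.
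- $R_e(v)$ is the smallest scale $R\ge L$ at which some $a\ne r$ has $d(v,a)\le R$ and $d_a\ge KR$. It is infinite if there is no such scale.

The idea of the next claim is as follows. Between two pits lies a vertex that was added before both. An agent starting there must reach the root, yet it must keep away from both pits. On a straight stretch it has no room to get past either one.

**Claim 3.7.** *Let $v\prec z$ be pits of class $L$, and let $R\ge\max(2d(v,z),L)$ be a scale. Then one of the two pits has $R_e\le R$ or $R_c\le2KR$.*

**Proof.** Suppose not. Write $D=d(v,z)\ge B$. We may take $R$ as small as possible, so that $\gamma R\le4D$. At scale $2KR$, the error in (S1) is then at most $8\varepsilon KD\le D/2$.

For points within distance $\rho\le2KR$ of one of the pits, we can instead use the smallest scale that is at least $\max(\rho,R_0)$. The error in (S1) and (S2) is then at most
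$$\delta(\rho)=\varepsilon\max(2\gamma\rho,\ \alpha B).$$
Note that $\delta(\rho)\le\rho/2$ when $\rho\ge B/8$.

Choose $\psi_v=\pm\varphi_v$ and $\psi_z=\pm\varphi_z$ so that $\psi_v(z)=\psi_z(v)=D$. Say that $a\in X$ is *between* the pits if it is within $2KR$ of both, $\psi_v(a)>0$, and $\psi_z(a)>0$. For such a point, (S1) gives
$$d(a,z)\le|d(a,v)-D|+D/2,\qquad d(a,v)\le|d(a,z)-D|+D/2 .$$
Adding these shows that the two distances cannot both be at least $D$. Hence
$$d(a,v)+d(a,z)\le2D\le R. \tag{2}$$
In particular, the root is not between the pits.

**Finding an early vertex.** Follow the tour from $v$, forward if $\psi_v=\varphi_v$ and backward otherwise, through vertices $y_0=v,y_1,\dots$. Stop at the first vertex $x$ with $x\prec v$ and $d(x,v)\ge B/8$.

Until it stops, the walk stays in $Z_v$, and so its steps are shorter than $B/16$. To see this, let $y_i\in Z_v$ be a vertex where it does not stop.

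- If $y_i\in S_v$, then $y_{i+1}$ is in $S_v$ or precedes $v$, because $\mu_v$ is closed. In the latter case, either the walk stops there or $d(y_{i+1},v)<B/8$.
- If $y_i\notin S_v$, then $y_i\prec v$ by Claim 3.3(a). So $d(y_i,v)<B/8$, and $d(y_{i+1},v)\le B/4$.

By Claim 3.3(b), the walk stops before reaching $z$. All its vertices, including $x$, are at distance at least $B/4$ from $z$.

We now show by induction that $\psi_z(y_i)>0$ and $d(y_i,v)\le2D$. This is clear for $y_0$. If it holds up to $y_{i-1}$, then the walk up to $y_i$ stays within $4D\le 2KR$ of both pits.

Let $\rho\ge B/4$ be the larger of $d(y_{i-1},z)$ and $d(y_i,z)$. If $\psi_z(y_i)<0$, then by (S1) the last step has length at least $\rho-\delta(\rho)\ge B/8$, which is false. So $\psi_z(y_i)>0$.

If $d(y_i,v)<B/8$, the step is complete. Otherwise (S2), applied with the largest distance from $v$ reached so far, gives $\psi_v(y_i)>0$. Then $y_i$ is between the pits, and (2) applies. In particular, $x$ is between the pits.

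**Following the agent.** Let $a$ be an ancestor of $x$ that is between the pits. We show that $p(a)$ is between them too. By (2) and $R_e(v)>R$ we have $d_a<KR$, so $p(a)$ is within $2KR$ of both pits.

Suppose that $\psi_u(p(a))\le0$ for some $u\in\{v,z\}$, and let $s=d(a,u)$. Claim 2.1 gives
$$d(p(a),u)\ge d_a\qquad\text{and}\qquad s\ge\tfrac\alpha2d(x,u)\ge\alpha B/16 .$$
By (S1), $d_a\ge s+d(p(a),u)-\delta(s+d_a)$, so $s\le\delta(s+d_a)$. Since $s>\varepsilon\alpha B$, this means that $s\le2\varepsilon\gamma(s+d_a)$, and therefore $s\le4\varepsilon\gamma d_a$.

In particular $s<\gamma d_a$, so Claim 2.2(c) forces $s\ge d_u\ge L$. Let $R'$ be the scale with $s\le R'<2s$. Then $L\le R'\le R$ and $d_a\ge s/(4\varepsilon)>KR'$. This contradicts $R_e(u)>R$.

So every ancestor of $x$ is between the pits. The root is one of them, a contradiction. ∎

### 3.4 Counting the Pits

**Proof of Theorem 3.1.** We split $P$ into two types.

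**Case 1: $R_c(v)>KR_e(v)$.** Assign $v$ to a pair $(a,R)$, where $R=R_e(v)$ and $a$ is a vertex as in the definition of $R_e(v)$. Consider the pits of one class $L\le R$ that are assigned to $(a,R)$.

They are $(R/100)$-separated. For $L=R$ this holds by the choice of $P$, and for $L\le R/2$ it follows from Claim 3.7 at scale $R/2$. They also lie within $2R$ of any one of them, and that pit is straight at scale $2R$. Their signed distances from it are thus $(R/200)$-separated in $[-2R,2R]$, so there are at most $801$ of them.

Summing over $L\le R$, then over $R\le d_a/K$, and then over $a$, these pits contribute at most $3204\,w(T)/K$ to $\sum_{v\in P}L_v$.

**Case 2: $R_c(v)\le KR_e(v)$.** Let $F_{j,R}$ be the set of these pits with $R_c(v)=R$ and class $L=2^jR$. Since $R\ge R_0$, only values with $2^j<2/\alpha$ occur.

Each $F_{j,R}$ is $R/(400K)$-separated. For $L>R/(4K)$ this holds by the choice of $P$, and otherwise it follows from Claim 3.7 at scale $R/(4K)$. Applying Claim 3.5 for each $j$, these pits contribute
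$$\sum_{j:\,2^j<2/\alpha}2^j\sum_RR\,|F_{j,R}|=O(\Phi\Lambda/\alpha).$$

Combining the two cases with Claims 3.4 and 3.6 gives
$$w(T)\le\frac{2\cdot3204\,C_1}{K}\,w(T)+O(\Phi\Lambda/\alpha).$$
The coefficient on the right is at most $1/2$, and $\Lambda\le2W$. ∎

## 4 Instances with Heavy Trees

We now show that Theorem 3.1 is tight. For $\alpha$ in $[1/100,7/8]$ the bound is a constant and there is nothing to prove. At the two ends of the range, we exhibit a tree and verify it using the following claim.

**Claim 4.1.** *Let $T$ be a spanning tree rooted at $r$, with heights and keys computed from its own edges. Suppose that keys increase strictly along paths leading away from $r$. Suppose also that*
$$h(u)+d(u,z)>k(z) \tag{3}$$
*whenever $z\ne r$, $u\notin\{z,p(z)\}$, and either $u=r$ or $k(u)\le k(z)$. Then the algorithm outputs $T$.*

**Proof.** By induction, the algorithm adds edges of $T$ in order of key. A remaining vertex of least key has its parent in the current tree, so it is offered its key. By (3), every offer along a non-tree edge exceeds the key of its recipient. ∎

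### 4.1 Close to Prim's Algorithm

One might expect the lightness to approach $1$ as $\alpha\to0$. In the worst case the opposite happens.

**Theorem 4.2.** *For every $\alpha\le1/100$, there is a planar instance with lightness at least $1/(12\alpha)$, under both Euclidean and Manhattan distance.*

The algorithm will advance along a dense row of points. Just above it lies a sparse row, with spacing $s$ and elevation about $10\alpha s$. Attaching the sparse points to the dense row would cost only an $O(\alpha)$ fraction of its length. But if the sparse row has a suitable head start in height, its points attach to one another, and the whole length is paid for again. About $1/\alpha$ such rows can coexist.

**Proof.** Let $J=\lfloor1/\alpha\rfloor$. For $1\le j\le J$, set $s_j=\lceil10/\alpha\rceil^j$ and $e_j=\lceil10\alpha s_j\rceil$. Choose an integer $x_j$ so that
$$o_j=2\alpha x_j\quad\text{and}\quad c_j=\gamma s_j-o_j\quad\text{satisfy}\quad 6\alpha s_j\le c_j\le7\alpha s_j .$$
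Let $Y=10x_J$, and let $N$ be a large integer. The points and the tree $T$ are as follows.

- The *top side* consists of the integer points from $r=(x_J,Y)$ leftward to $(0,Y)$.
- *Branch $0$* continues through the integer points down to $(0,0)$, and then along the *bottom side* to $(N,0)$.
- *Branch $j\ge1$* leaves the top side at $(x_j,Y)$ and descends through the integer points to $(x_j,e_j+s_j)$. It continues through the *sparse* points $(x_j+is_j,e_j)$ for $i=0,1,\dots$, as long as the first coordinate is at most $N$.

Appendix B checks that Claim 4.1 applies. Below, $O(1)$ hides quantities independent of $N$. We have $w(T)\ge(J+1)N-O(1)$. Attaching each sparse point vertically to the bottom side shows that
$$W\le N+\sum_j\frac N{s_j}\cdot11\alpha s_j+O(1)\le12N+O(1).$$
Since $J+1>1/\alpha$, the theorem follows for large $N$. ∎

### 4.2 Close to Dijkstra's Algorithm

The circle example gives lightness $\Omega(1/\gamma)$. In a general metric, one path can play the role of the circle for logarithmically many centers.

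**Theorem 4.3.** *For every $\gamma\le1/8$, there is a metric instance with lightness at least $\lfloor\log_2\frac1{2\gamma}\rfloor/(12\gamma)$.*

**Proof.** Let $Q=1/(2\gamma)$, $J=\lfloor\log_2Q\rfloor\ge2$ and $H=2^JQ$. For $0\le j<J$, set
$$D_j=2^jQ,\qquad H_j=H+\frac j{4J},\qquad \ell_j=\frac{H_j-D_j}{\alpha}.$$
Since $2\le\gamma H=2^{J-1}\le Q/2$, we have $\ell_j<H$ and $\ell_j+D_j\ge H+\gamma H/2\ge H+1$.

Join $r$ to a vertex $a_j$ by an edge of length $\ell_j$. Take $m$ disjoint paths with unit edges, each with vertices numbered $1,\dots,2^J-1$. A path vertex has *rank* $j$ if $2^j$ is the largest power of two dividing its number. Join each vertex of rank $j$ to $a_j$ by an edge of length $D_j$, and let $d$ be the shortest-path metric.

Every path vertex is at distance at least $H+1$ from $r$, so $d(r,a_j)=\ell_j$. Its distance from $a_j$ is $D_j$ if it has rank $j$, and at least $D_j+1$ otherwise.

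Let $T$ consist of all edges incident to the vertices $a_j$. Then $k(a_j)=\ell_j<H$ and $h(a_j)=H_j-D_j$. A vertex of rank $j$ has key $H_j<H+1/4$ and height $H_j-2^{j-1}$. We check (3).

- The offer of $a_i$ to $a_j$ exceeds $\ell_j$. A route between them either starts by going to $r$, or starts with an edge of length $D_i$, and $h(a_i)+D_i\ge H$.
- The offers to a vertex of rank $j$ from $r$, and from $a_i$ with $i\ne j$, are at least $H+1$.
- Another vertex of rank $i\le j$ is at distance at least $2^i$ from it, and so offers at least $H+1/2$.

Thus the algorithm outputs $T$, and $w(T)\ge mJ2^{J-1}Q$. Attaching each path once to $a_0$ gives $W\le m(2^J+Q)+\sum_j\ell_j$. Since $Q<2^{J+1}$, the lightness exceeds $JQ/6$ for large $m$. ∎

### 4.3 Two Open Questions

First, as $\alpha\to1$ the worst-case lightness in the plane lies between $\Omega(1/\gamma)$ and $O(\Phi)$, and we do not know whether the logarithm is needed there. Second, our constant is far too large to be informative in practice. What is the true worst case at a value such as $\alpha=1/2$?

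## 5 Conclusion

For every fixed $\alpha\in(0,1)$, the Prim–Dijkstra tree is both shallow and light in every metric space, and its worst-case lightness is $\Theta(\Phi/\alpha)$. The algorithm's greedy rule restricts where the agent can walk, and this restriction bounds the weight of all its paths together. It would be interesting to know whether the same view applies to variants of the algorithm that insert Steiner points.

## References

[1] C. J. Alpert, W.-K. Chow, K. Han, A. B. Kahng, Z. Li, D. Liu and S. Venkatesh. Prim-Dijkstra revisited: achieving superior timing-driven routing trees. *ISPD*, 2018.

[2] C. J. Alpert, T. C. Hu, J. H. Huang and A. B. Kahng. A direct combination of the Prim and Dijkstra constructions for improved performance-driven global routing. *ISCAS*, 1993.

[3] C. J. Alpert, T. C. Hu, J. H. Huang, A. B. Kahng and D. Karger. Prim-Dijkstra tradeoffs for improved performance-driven routing tree design. *IEEE Trans. CAD*, 14(7), 1995.

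[4] B. Awerbuch, A. Baratz and D. Peleg. Cost-sensitive analysis of communication protocols. *PODC*, 1990.

[5] G. Borradaile, H. Le and C. Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. *SODA*, 2019.

[6] M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 24, 1995.

[7] P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.*, 102, 1990.

[8] A. B. Kahng and G. Robins. *On Optimal Interconnections for VLSI*. Kluwer, 1995.

[9] S. Khuller, B. Raghavachari and N. Young. Balancing minimum spanning trees and shortest-path trees. *Algorithmica*, 14, 1995.

[10] J. Kleinberg, S. Oren and M. Raghavan. Planning problems for sophisticated agents with present bias. arXiv:1603.08177, 2016.

[11] H. Le, S. Solomon, C. Than, C. D. Tóth and T. Zhang. Approximating Euclidean shallow-light trees. arXiv:2512.10797, 2025.

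[12] H.-P. Lenhof, J. S. Salowe and D. E. Wrege. New methods to mix shortest-path and minimum spanning trees. Manuscript, 1993.

[13] R. Schul. Ahlfors-regular curves in metric spaces. *Ann. Acad. Sci. Fenn. Math.*, 32, 2007.

[14] K. Zhu. Provably good Prim-Dijkstra revisited: new theory and a practical algorithm for a classical VLSI routing problem with LLMs. arXiv:2607.17005, 2026.

## Appendix A: The Geometry of the Tour

### A.1 Excess Length

For $A\subseteq\Gamma$ and $t>0$, let $M_t(A)$ be the infimum of $\sum_i\operatorname{diam}U_i$ over finite covers of $A$ by subsets $U_i\subseteq\Gamma$ of diameter at most $t$. Define $M_t'(A)$ in the same way, with the $U_i$ required to be *arcs*, meaning connected subsets of $\Gamma$. Both quantities are nonincreasing in $t$ and at most $\Lambda$.

We use two elementary facts.

- $M_t$ is additive over sets that are more than $t$ apart.
- If $F:\Gamma\to\mathbb R$ is $1$-Lipschitz, then $M_t(A)$ is at least the outer measure of $F(A)$. Hence $M_t(A)\ge\operatorname{diam}A$ for an arc $A$. Also, a ball $\Gamma(u,\rho)$ with $u\in\Gamma$ has $M_t\ge\rho$, provided that it is not all of $\Gamma$.

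At *resolution* $t$, the *set excess* of a set $A$ is $M_t(A)-\operatorname{diam}A-2t$. The *arc excess* of an arc is defined in the same way using $M_t'$.

**Claim A.1.** *Let $0<\tau<1\le c$. For each scale $R$, take a finite family of sets of diameter at most $cR$ that are pairwise more than $\tau R$ apart. Their set excesses, each at resolution $\tau R$, sum over all scales to at most $\lceil\log_2\frac{c+2}\tau\rceil\Lambda$. The same holds for arcs and arc excesses.*

**Proof.** Fix $R$, and take a cover of $\Gamma$ at resolution $\tau R$. No covering set meets two members of the family. For each member $A$, replace the covering sets that meet it by their union. The union has diameter at most $\operatorname{diam}A+2\tau R$, and it is an arc in the case of arcs. The replacement saves at least the excess of $A$.

So the excesses at scale $R$ sum to at most $M_{\tau R}(\Gamma)-M_{(c+2)R}(\Gamma)$, or the same expression with $M'$. Summed over scales, these differences telescope to the stated bound. ∎

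**Claim A.2.** *Let $0<\lambda\le1\le c$. For each scale $R$, take disjoint subsets, called cells, of a $\lambda R$-separated subset of $X$. Suppose that each cell has diameter at most $cR$ and at least $8(c+1)/\lambda$ points. Then the sum of $\lambda R|V|$ over all scales and cells $V$ is $O(\log(2c/\lambda))\Lambda$.*

**Proof.** Let $t=\lambda R/4$ and $A=\bigcup_{u\in V}\Gamma(u,t)$. All these balls, over all cells at scale $R$, are more than $t$ apart. So $M_t(A)\ge\lambda R|V|/4$, whereas $\operatorname{diam}A+2t\le(c+1)R\le\lambda R|V|/8$. Apply Claim A.1. ∎

Given $\tau\in(0,1/2]$, define $\sigma(v,R)$ as follows. If $r\in\Gamma(v,10R)$, it equals $R$. Otherwise it is the supremum of all set and arc excesses inside $\Gamma(v,10R)$ at resolution $\tau R$, truncated to the interval $[0,R]$.

**Claim A.3.** *Let $\lambda\in(0,1]$. If $F_R\subseteq X$ is $\lambda R$-separated for each scale $R\le4\Delta$, then*
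$$\sum_R\sum_{v\in F_R}\sigma(v,R)=O(\log(1/\tau))\,\Lambda,$$
*with a constant depending only on $\lambda$.*

**Proof.** Scan $F_R$ in decreasing order of $\sigma$. Make a vertex a *leader* if it is more than $30R$ from all previous leaders. Otherwise assign it to a previous leader within $30R$. This gives cells of diameter at most $60R$.

Since $\sigma\le R$, Claim A.2 bounds the contribution of cells with at least $488/\lambda$ points. Every other cell contributes at most $488/\lambda$ times the value of its leader.

At each scale, at most one leader is within $10R$ of the root, and these leaders contribute at most $8\Delta$ in total. Every other leader with $\sigma>0$ has a set or arc in $\Gamma(v,10R)$ with excess at least $\sigma/2$. At a given scale these are more than $10R$ apart. Apply Claim A.1 once to the sets and once to the arcs. ∎

### A.2 Small Excess Implies Straightness

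**Claim A.4.** *Suppose that $\eta=\sigma(v,R)+\tau R<R$. Let $I$ be the arc through $v$ from $g=v_{10R}^-$ to $f=v_{10R}^+$, and let $\chi=d(g,\cdot)-d(g,v)$.*

*(a) $\chi(f)-\chi(g)\ge\operatorname{diam}I-8\eta$, and $\operatorname{diam}I\ge12R$.*

*(b) If $x$ comes before $y$ on $I$, then $\chi(y)-\chi(x)\ge d(x,y)-16\eta$.*

*(c) For $x,y\in\Gamma(v,R)$, we have $d(x,y)-32\eta\le|\chi(x)-\chi(y)|\le d(x,y)$.*

**Proof.** Since $\sigma<R$, the root is outside $\Gamma(v,10R)$, and so $I$ exists. Put $t=\tau R$. Take points $y_0,\dots,y_3$ in order along $I$, and a cover of $I$ by arcs of diameter at most $t$.

A covering arc that meets the piece from $y_{i-1}$ to $y_i$ either contains an endpoint of the piece or lies in its interior. The images of the interior arcs under $d(y_{i-1},\cdot)$ must cover the interval $(t,\ d(y_{i-1},y_i)-t)$. Hence
$$\sum_{i=1}^3d(y_{i-1},y_i)\le M_t'(I)+6t\le\operatorname{diam}I+8\eta. \tag{4}$$

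Apply (4) to $g$, a pair of points realizing the diameter, and $f$. The first and last terms sum to at most $8\eta$, so $d(g,f)\ge\operatorname{diam}I-8\eta$. Applying (4) to $g,v,v,f$ gives $20R\le\operatorname{diam}I+8\eta$. This proves (a).

Applying (4) to $g,x,y,f$ gives
$$d(g,x)+d(x,y)+d(y,f)\le d(g,f)+16\eta\le d(g,y)+d(y,f)+16\eta,$$
which is (b).

For (c), let $q\in\Gamma(v,R)$ be at distance $s$ from $I$. If $s>2t$, then the set $I\cup\Gamma(q,s/2)$ has the same diameter as $I$, and its set excess is at least $s/2-2t$. So $s\le4\eta$ in all cases. Now move $x$ and $y$ to their nearest points on $I$, and use (b) and the fact that $\chi$ is $1$-Lipschitz. ∎

**Proof of Claim 3.5.** Take $\tau=\varepsilon\gamma/512$. We show that $\sigma(v,R)\le\tau R$ implies that $v$ is straight at scale $R$. The claim then follows from Claim A.3.

The root is outside $\Gamma(v,10R)$, and $\eta\le2\tau R$. Let $q\in\Gamma(v,R)$ and $\rho=d(v,q)$. By Claim A.4,
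$$|\chi(q)|\in[\rho-32\eta,\rho],\qquad \pm\chi(v_\rho^\pm)\in[\rho-16\eta,\rho].$$
If $\chi(q)\ge0$, then $d(q,v_\rho^+)\le64\eta$ and $d(q,v_\rho^-)\ge2\rho-48\eta$. The case $\chi(q)<0$ is symmetric. So $\varphi_v(q)$ has the sign of $\chi(q)$ whenever $\rho>56\eta$, and in all cases $|\varphi_v(q)-\chi(q)|\le112\eta$.

Parts (c) and (b) of Claim A.4 now give (S1) and (S2), with error at most $256\eta\le\varepsilon\gamma R$. ∎

### A.3 Thinning a Class

The idea is that keys of nearby vertices in one class must rise at nearly unit rate along the tour, while each such vertex interrupts the rise for a distance of about $B$. Excess length has to make up the difference.

**Proof of Claim 3.6.** Assign each pit of class $L$ to a member of $P$ of the same class within distance $L/100$. This divides the class into cells. Each class is $\gamma L$-separated, so by Claim A.2 the cells with at least $16/\gamma$ points contribute $O(\Phi\Lambda)$ to $\sum L_v$.

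Let $V$ be any other cell, with center $v_0$. Take $R=4L$, $\tau=\gamma/64$ and $\eta=\sigma(v_0,R)+B/16$. We will show that
$$|V|\,B=O(\eta). \tag{5}$$
This gives $|V|L=O(L+\sigma(v_0,R)/\gamma)$. Summing with Claim A.3, for $\lambda=1/400$, then proves the claim. None of these constants involves $K$ or $\varepsilon$.

If $\eta\ge R/1000$, then (5) follows from $|V|<16/\gamma$. Otherwise take $I$ and $\chi$ from Claim A.4 at $v_0$. Every $v\in V$ has $|\chi(v)|\le L/100$. Its parent lies in $\Gamma(v_0,R)$ and has $|\chi(p(v))|>L/2$.

Split $V$ into $O(1)$ groups so that, within a group, the values $\chi(p(v))$ lie in an interval of length $L/4$. It suffices to bound the size $m$ of one group. Replacing $\chi$ by $-\chi$ if necessary, we may assume that these values are negative.

Let $u,v$ be in the group. Their parents are at distance at most $L/4+32\eta<L$, so Claim 2.1(a) shows that $p(v)\prec u$. By (1),
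$$k(v)-k(u)\ge d(p(v),v)-d(p(v),u)\ge\chi(v)-\chi(u)-32\eta .$$
The same holds with $u$ and $v$ exchanged. So after subtracting a constant from the keys, we obtain values $\kappa(u)$ with $|\kappa(u)-\chi(u)|\le32\eta$.

If $u\prec v$, two more applications of (1) give $k(u)\le k(v)\le h(u)+d(u,v)$. Hence $|\kappa(u)-\kappa(v)|\le d(u,v)-B$ for distinct $u,v$.

With $u$ ranging over the group, define
$$F(y)=\min\Big\{\chi(y)+32\eta+\tfrac B4,\ \ \min_u\big[\kappa(u)+\max(0,\,d(y,u)-\tfrac B4)\big]\Big\}.$$
This function is $1$-Lipschitz. By the preceding bounds, it equals $\kappa(u)$ on $\Gamma(u,B/4)$, and it differs from $\chi$ by at most $32\eta+B/4$ everywhere. So $F(I)$ is an interval of length at least $\operatorname{diam}I-72\eta-B/2$.

Let $A=I\cup\bigcup_u\Gamma(u,B/8)$, which has the same diameter as $I$. Consider a cover of $A$ at resolution $\tau R=B/16$. The sets that meet one of the $m$ balls have total diameter at least $mB/8$, and $F$ is constant on each of them. The images of the remaining sets must therefore cover all but finitely many points of $F(I)$.

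The set excess of $A$ is thus at least $mB/8-72\eta-B$, and it is at most $\eta$. Since $B\le16\eta$, this proves (5). ∎

## Appendix B: Verifying the Planar Instance

All edges of $T$ are axis-parallel, and Manhattan distances dominate Euclidean ones. So it suffices to check Claim 4.1 for Euclidean distance. Edge lengths never decrease along a path leading away from $r$, so keys increase along it.

Call the non-sparse points *fine*, and set $x_0=e_0=o_0=0$. For a point $z=(x,y)$, let $g(z)=\alpha(x-y)$. Let $o(z)=2\alpha x$ on the top side, and $o(z)=o_j$ on branch $j$. Then
$$h(z)=\alpha(x_J+Y)+g(z)-o(z),\qquad|g(u)-g(z)|\le2\alpha\,d(u,z).$$
So (3) follows from
$$(1-2\alpha)\,d(u,z)>o(u)-o(z)+\gamma d_z. \tag{6}$$
We will use $\alpha s_j\ge10$, $o_j\le(1-7\alpha)s_j$ and $46s_j\le x_j\le s_j/(2\alpha)$. We also use $s_{j-1}\le\alpha s_j/10$ for $j\ge2$. The point $u$ is never a child of $z$, since a child has a larger key.

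**Case 1: both points are fine.** Fine points at distance $1$ are adjacent in $T$, so $d(u,z)\ge\sqrt2$. If $z$ is not on the bottom side, or if $o(u)=0$, then $o(u)-o(z)\le2\alpha\,d(u,z)$. In that case (6) follows from $(1-4\alpha)\sqrt2>1$. Otherwise, for some $j\ge1$ we have $d(u,z)\ge s_j$ and $o(u)\le o_j$, and $(1-2\alpha)s_j>o_j+1$.

**Case 2: $u$ is sparse on branch $i$, and $z$ is fine or lies on a branch $j<i$.** Here $\gamma d_z-o(z)\le\alpha s_i$. So $k(u)\le k(z)$ implies $g(z)-g(u)\ge c_i-\alpha s_i\ge5\alpha s_i$, and hence $d(u,z)\ge2.5s_i$. The right side of (6) is at most $s_i$.

**Case 3: $z$ is sparse on branch $j$, and Case 2 does not apply.** The right side of (6) equals $o(u)+c_j$.

- If $u$ is on the top side, then $d(u,z)>3s_J$, and the right side is at most $2s_J$.
- If $u$ is on a branch $i<j$, then $d(u,z)\ge\min(e_j-e_i,\ x_j-x_i)\ge9\alpha s_j$, and the right side is at most $7.1\alpha s_j$.
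- If $u$ is a fine point of a branch $i>j$, then $d(u,z)\ge s_i$, and the right side is at most $(1-6\alpha)s_i$.
- If $u$ is on branch $j$, the right side is $\gamma s_j$, so (6) holds when $d(u,z)\ge\sqrt2s_j$. Otherwise $z$ is the first sparse point, and $u$ lies directly above it with $d(u,z)>s_j$. Then $h(u)+d(u,z)=h(z)+\gamma\,d(u,z)>k(z)$.

This establishes (3) in every case, and completes the proof of Theorem 4.2. ∎
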